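# The Critical Ratio of Regular Black Holes in Anti-de Sitter Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the conjecture of Hennigar, Kubizňák, Murk and Soranidis that spherical regular black holes in resummed quasi-topological gravity obey $P_cv_c/T_c\le 1/2$. For non-negative couplings, we prove the bound in $D=5,6,7$, with arbitrary electric charge. In every $D\ge8$ we construct fully regular black holes with arbitrarily large critical ratio, and with one negative coupling the bound fails in every $D\geq 5$. We then identify a positivity property shared by all seven models of those authors. It implies that the critical point is unique and obeys the bound in every dimension, in vacuum and with Maxwell, Born–Infeld or RegMax charge. In vacuum and with Maxwell charge it further implies $2-\sqrt e<P_cv_c/T_c<1/2$, and both constants are optimal. This gives a precise form to the principle of corresponding states for regular black holes.

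## 1 Introduction

How much of the thermodynamics of a black hole depends on the way its singularity is resolved? For ordinary fluids the analogous question has a well-known answer. Simple gases with different molecular forces have nearly the same critical ratio
$$Z_c=\frac{P_cv_c}{T_c},$$
an instance of the *principle of corresponding states* [1]. Black holes in anti-de Sitter (AdS) space also have critical points, and in four-dimensional Einstein–Maxwell theory $Z_c$ takes the van der Waals value $3/8$ [2]. Other values arise in higher dimensions [3] and in Gauss–Bonnet gravity [4].

The question can be posed sharply in quasi-topological gravity [5–7]. In any dimension $D\ge5$, an infinite tower of curvature corrections removes the Schwarzschild singularity [8], and each tower has a definite equation of state. The resulting thermodynamics was studied in Refs. [9,10] and placed in a wider framework in Ref. [11]. General conditions for regularity have since been obtained with matter [12] and in vacuum [13]. Ref. [13] also shows that any finite set of couplings can be completed to a regular theory, so the space of models is very large.

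Against this background, the findings of Hennigar, Kubizňák, Murk and Soranidis [9] are striking. In seven models they found exactly one critical point, with $Z_c$ between roughly $0.35$ and $0.5$. With charge, this conclusion rested on numerical scans. They conjectured that $Z_c\le1/2$ for every resummation, and asked for the conditions under which such a bound holds. To our knowledge, the conjecture has remained open.

Here, we decide it and prove a principle of corresponding states. Table 1 summarizes the results in terms of the function $h(\psi)=\psi+\sum_{n\ge2}\alpha_n\psi^n$ that specifies the theory.

| Couplings | Dimension | Result |
|---|---|---|
| $\alpha_n\ge0$ | $D=5,6,7$ | $Z_c<1/2$, and this is optimal |
| $\alpha_n\ge0$ | $D\ge8$ | $Z_c$ is unbounded |
| $\alpha_2<0$ allowed | $D\ge5$ | $Z_c$ can exceed $1/2$ |
| $\log h'$ has non-negative Taylor coefficients | $D\ge5$ | one critical point, $Z_*(D)<Z_c<1/2$ |

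**Table 1. Critical ratio: summary.** The constant $Z_*(D)>2-\sqrt e$ is given in Eq. (5.2). The lower bound applies in vacuum and with Maxwell charge.

The paper is organized as follows. Section 2 reviews the equation of state. In Section 3, we derive a sum rule for the ratio and prove the bound for $D\le7$. Section 4 constructs the counterexamples, and Section 5 establishes the principle of corresponding states. We conclude in Section 6. Two technical estimates are collected in the appendices.

## 2 Regular black holes in quasi-topological gravity

### 2.1 Theory and equations of motion

We set $G_{\rm N}=1$ and $d=D-2\ge3$, and consider
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_d^2,\qquad \psi=\frac{1-f}{r^2}.$$
For minimally coupled matter with $T^t_t=T^r_r=-\rho(r)$, the field equations reduce to [9]
$$\partial_r\big[r^{d+1}h(\psi)\big]=r^d(w-p),\qquad w=\frac{16\pi\rho}{d},\qquad p=\frac{16\pi P}{d}=\frac{d+1}{L^2}. \tag{2.1}$$
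Our $h$ is called $h_{\rm f}$ in Ref. [9]. In even dimensions the coupling $\alpha_{D/2}$ must vanish.

By a *resummation* we mean a function $h$ that is increasing on $[0,\psi_0)$ and diverges at a finite $\psi_0$. We call it *positive* if all $\alpha_n\ge0$, which is the sign condition of Ref. [8]. Infinitely many couplings are then nonzero. We will use one regularity criterion from Section 2.2 of Ref. [9]. If $h'>0$ on an interval and $h$ has a pole at each end, then the solutions are regular for every mass and pressure, in vacuum and for any Maxwell, Born–Infeld or RegMax charge.

It is convenient to regard $w$ as a function of $x=1/r$. Primes on $h$ denote $\psi$-derivatives, and all other primes denote $x$-derivatives. In nonlinear electrodynamics, the derivative of the energy density with respect to the displacement field is proportional to the electric field $E$. Since the displacement scales as $x^d$, we have $w'\propto x^{d-1}E$. We call the matter *electric* if $w(0)=0$ and $E\ge0$ is a smooth non-decreasing function of $x$. Then
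$$w\ge0,\qquad xw'\ge d\,w,\qquad xw''\ge(d-1)w'. \tag{2.2}$$
This includes the vacuum and the three theories just named. The charge is always held fixed.

### 2.2 Equation of state and critical points

Let $x=1/r_+$ and define
$$\theta=4\pi T,\qquad u=x\,h'(x^2),\qquad U=\tfrac12h(x^2),$$
so that $U'=u$. Evaluating Eq. (2.1) on the horizon gives
$$p=(\theta+2x)u-2(d+1)U+w. \tag{2.3}$$
The specific volume is $v=4r_+/d$, and hence $Z\equiv Pv/T=p/(\theta x)$. At fixed temperature,
$$\begin{aligned}p'&=(\theta+2x)u'-2du+w',\\ p''&=(\theta+2x)u''-2(d-1)u'+w'',\\ p'''&=(\theta+2x)u'''-2(d-2)u''+w'''.\end{aligned} \tag{2.4}$$
A *critical point* has $\theta>0$ and $p'=p''=0$. We can write
$$p'=u'\,\big(\theta-\theta_s(x)\big),\qquad \theta_s=\frac{2du-w'}{u'}-2x. \tag{2.5}$$
The critical points are therefore the stationary points of the *spinodal temperature* $\theta_s$ at which $\theta_s>0$. At such a point $p'''=-u'\theta_s''$.

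We will also need the logarithmic derivatives
$$m=\frac{xu'}{u},\qquad V=xm',\qquad \nu=\frac{xu''}{u'}=m-1+\frac Vm. \tag{2.6}$$
For a positive resummation, $u$ is a sum of odd powers of $x$ with non-negative coefficients. If the terms are used as weights, $m$ and $V$ are the mean and variance of the exponent. In particular $m\geq 1$ is increasing. It is also unbounded, because $u$ diverges at finite $x$.

Now $\theta_s=2(d-1)x+o(x)$ near $x=0$, while $\theta_s\le2x(d/m-1)$ is negative near the divergence. Thus $\theta_s$ has a positive global maximum, which we call a *principal* critical point. By Eq. (2.5), its isotherm is strictly monotonic. It therefore has $P_c>0$, and no other spherical black hole has the same temperature, pressure and charge.

### 2.3 Condition for anti-de Sitter asymptotics

A solution of Eq. (2.3) need not extend from the horizon to infinity. In Lovelock gravity this leads to the familiar maximal pressure [14]. We need the general form of this restriction.

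Suppose that a black hole with $T>0$ and electric matter has a smooth, asymptotically AdS exterior, and let $\mathcal S(r)=h(\psi(r))$. Eq. (2.1) gives
$$\partial_r\big(r^{d+2}\partial_r\mathcal S\big)=r^{d+1}\partial_rw\le0 .$$
On the horizon, $\partial_r\psi=-\theta/r_+^2-2/r_+^3<0$. Hence $\partial_r\mathcal S=h'\partial_r\psi$ is negative throughout the exterior, and $h'$ cannot vanish there. It follows that $\psi$ decreases to a value $\psi_\infty<0$ with
$$h'>0\ \text{ on }(\psi_\infty,1/r_+^2],\qquad \frac1{L^2}=\int_{\psi_\infty}^0h'\,d\psi. \tag{2.7}$$

## 3 The bound in five, six and seven dimensions

### 3.1 A sum rule

In this section we use units in which the black hole under consideration has $x=1$. Write $h'(\psi)=\sum_{j\ge0}a_j\psi^j$, with $a_j=(j+1)\alpha_{j+1}$ and $a_0=1$. The equation of state becomes
$$p=\sum_{j\ge0}a_j\Big[\theta x^{2j+1}-\frac{d-1-2j}{j+1}\,x^{2j+2}\Big]+w. \tag{3.1}$$
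Wherever $p'=0$ we may replace $p$ by $p-p'/2$, which removes the $x^2$ term. This gives the sum rule
$$\theta\Big(\frac12-Z\Big)=\sum_{j\ge1}a_j\Big[\Big(j-\frac12\Big)\theta-\frac{j(d-1-2j)}{j+1}\Big]+\frac{w'}2-w. \tag{3.2}$$

In Einstein gravity only the matter terms remain. Conservation of the stress tensor reads $r\partial_r\rho=-d(\rho+p_\perp)$, where $p_\perp$ is the tangential pressure. For any fixed profile $\rho(r)$ and any $D\ge4$, we obtain
$$Z_c=\frac12-\frac{2r_+}{(D-2)T}\Big[(D-4)\rho+(D-2)p_\perp\Big]_{r=r_+}. \tag{3.3}$$
For $\rho\ge0$, the bracket is non-negative precisely when the strong energy condition holds. In Einstein gravity with such matter, *the bound is therefore equivalent to the strong energy condition on the horizon*.

Now take a positive resummation with electric matter. If $\theta\ge d-3$, the $j=1$ bracket in Eq. (3.2) is non-negative and all later brackets are positive. Thus, in any dimension and at any point with $p'=0$ and $\theta>0$,
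$$\theta\ge d-3\quad\Longrightarrow\quad Z<\tfrac12. \tag{3.4}$$
In ordinary units, the hypothesis is $4\pi r_+T\ge D-5$.

### 3.2 Gauss–Bonnet example

To see what happens at lower temperature, consider $h=\psi+\alpha\psi^2$ in vacuum, with $D\ge6$. By Eq. (3.2), the spinodal curve crosses $Z=1/2$ at $\theta=d-3$. The condition $p'=0$ then gives $\alpha=(d+1)/(2(d-3))$, and so
$$\frac1{L^2}=\frac{\theta}{2(d+1)}=\frac1{4\alpha}.$$
This is exactly the maximal pressure allowed by Eq. (2.7). The ratio reaches $1/2$ just as the AdS vacuum ceases to exist. We now show that for $D\le7$ no positive tower can avoid this obstruction.

### 3.3 Generic positive resummation

**Theorem 1.** *Let $D=5$, $6$ or $7$, let $h$ be a positive resummation, and let the matter be electric. Every black hole with $T>0$, $\partial P/\partial v=0$ and a smooth AdS exterior has $Z<1/2$. In particular, this holds at every critical point with such an exterior.*

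*Proof.* For $D=5$ the claim is Eq. (3.4). Let $d=4$ or $5$, and suppose $Z\ge1/2$. Then $\theta<d-3$ by Eq. (3.4).

We obtain a second sum rule by replacing $p$ with $p-p'/4$:
$$4\theta\Big(Z-\frac12\Big)=\theta-2(d-1)+\sum_{j\ge1}a_j\Big[(3-2j)\theta+\frac{2(j-1)(d-1-2j)}{j+1}\Big]-(w'-4w).$$
Here $w'\ge4w$ by Eq. (2.2). The $j=1$ bracket equals $\theta$. Since $d\le5$, every bracket with $j\ge2$ is at most $-\theta$. With $R=\sum_{j\ge2}a_j$, it follows that
$$\theta(a_1-R)\ge2(d-1)-\theta>d+1 .$$
Put $s=\theta/(d+1)$. Then $s<1$ and $s(a_1-R)>1$. For $0\le\sigma\le s$,
$$h'(-\sigma)\le1-a_1\sigma+R\sigma^2 .$$
The right-hand side is convex, equals $1$ at $\sigma=0$, and is negative at $\sigma=s$. It therefore lies below $1-\sigma/s$, and $h'$ has a zero in $(-s,0)$. Eq. (2.7) now requires
$$\frac1{L^2}<\int_0^s\Big(1-\frac\sigma s\Big)d\sigma=\frac s2 .$$
On the other hand, $Z\ge1/2$ means $1/L^2=p/(d+1)\ge s/2$, a contradiction. ∎

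Five dimensions allow a stronger statement. In vacuum or with Maxwell charge, Eq. (3.1) has the form
$$p=\theta x-2x^2+\sum_{N\ge3}b_Nx^N,\qquad b_N\ge0 .$$
Thus $p'$ is strictly convex in $x$, and it increases with $\theta$. Only one isotherm can then have a double zero of $p'$, and it has only one, so the critical point is unique. Evaluating $3p-2p'+p''/2$ there gives
$$3p-\theta=\tfrac12\sum_{N\geq3} (N-2)(N-3)\,b_N>0 .$$
Every positive resummation in $D=5$ therefore obeys
$$\tfrac13<Z_c<\tfrac12. \tag{3.5}$$

## 4 Violations of the bound

### 4.1 Completing a polynomial theory

We construct examples by adding a tail of very high order to a polynomial. That polynomial theories admit regular completions is known [13], and odd towers have been used to accommodate charge [9,15]. What we need in addition is control of the critical point.

Let $h_0=\psi+\dots$ be a polynomial with $h_0'>0$ on $[-1,1]$ and $u_0'>0$ on $[0,1]$, and with no term of degree $D/2$. For odd $K>D/2$, define
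$$h_K(\psi)=h_0(\psi)+\frac{\psi^K}{1-\psi^2}. \tag{4.1}$$
This function has $h_K'>0$ on $(-1,1)$ and a simple pole at each end. It thus satisfies the regularity criterion of Section 2.1 and has an AdS vacuum at every pressure.

**Lemma.** *Fix the electric matter and let $K\to\infty$. Every accumulation point $x_*$ of the principal critical points of $h_K$ maximizes the spinodal temperature $\theta_{s,0}$ of $h_0$ on $[0,1]$. Along the corresponding subsequence, $\theta_c\to\theta_{s,0}(x_*)$, and $p_c$ tends to the pressure of $h_0$ at this point.*

*Proof.* Write $u=u_0+\tilde u$ and $U=U_0+\tilde U$. The tail obeys $x\tilde u'\ge(2K-1)\tilde u$ and $0\le\tilde U\le\tilde u$. Since $\tilde u'/\tilde u\to\infty$ as $x\to1$, a principal critical point exists as in Section 2.2. There $\theta_c>0$ and $w'\ge0$ imply $xu'<du$, and hence
$$(2K-1-d)\,\tilde u\le du_0-xu_0' .$$
Thus $\tilde u$ and $\tilde U$ are $O(1/K)$ at the critical point. The numerator in Eq. (2.5) is positive there, so dropping $\tilde u'$ from the denominator gives
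$$\theta_c\le\theta_{s,0}(x_c)+O(1/K).$$
On the other hand, $\theta_c\geq\theta_s(x)$ for every $x<1$, and $\theta_s(x)\to\theta_{s,0}(x)$. Together these prove the claims about $x_*$ and $\theta_c$. The claim about $p_c$ follows from Eq. (2.3). ∎

As a first application, take $h_0=\psi$ in vacuum. Then $\theta_{s,0}=2(d-1)x$ and $Z_c\to1/2$, so Theorem 1 is optimal. In $D=5$, the choice $h_0=\psi+\psi^2/6$ gives $\theta_{s,0}=4x/(1+x^2)$ and $Z_c\to1/3$, the Gauss–Bonnet value [4]. The lower bound in Eq. (3.5) is therefore optimal as well.

### 4.2 Counterexamples

**Theorem 2.** *The family (4.1) contains resummations with the following properties.*

*(a) For every $D\ge8$ and any fixed electric matter, there are positive resummations whose principal critical point has arbitrarily large $Z_c$.*

*(b) In $D=11$ and in vacuum, these can be chosen so that the critical black hole also has lower free energy than thermal AdS.*

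*(c) For every $D\ge5$, there is a vacuum resummation with $Z_c>1/2$ whose only negative coupling is $\alpha_2$.*

*Proof.* In each case we first choose $h_0$ and then take $K$ large.

(a) Take $h_0=\psi+\lambda\psi^3$. Then
$$\theta_{s,0}=\frac{2d(x+3\lambda x^5)-w'}{1+15\lambda x^4}-2x .$$
This is at most $2(d-1)x$. As $\lambda\to\infty$, it tends to $2(d-5)x/5$, uniformly on compact subsets of $(0,1]$. For $d>5$, its maximizers therefore tend to $x=1$, where
$$\theta\to\frac{2(d-5)}5,\qquad \frac p\lambda\to3(\theta+2)-(d+1)=\frac{d-5}5 .$$
Hence $Z/\lambda\to1/2$, and the Lemma applies.

(b) Take $d=9$ and $h_0=\psi+\lambda(\psi^3+\psi^5/9)$. Now $\theta_{s,0}\to24x/(15+5x^4)$, whose only maximum on $[0,1]$ is at $x=1$. There $\theta\to6/5$ and $p/\lambda\to4/15$, so $Z/\lambda\to2/9$.

The mass and Wald entropy are [9]
$$M=\frac{d\,\Omega_d}{16\pi}r_+^{d+1}\Big(\frac1{L^2}+h\Big),\qquad S=\frac{d\,\Omega_d}4\sum_ja_j\frac{r_+^{d-2j}}{d-2j}.$$
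Using Eq. (3.1), the vacuum free energy is
$$F=M-TS=\frac{d\,\Omega_d\,r_+^{d-1}}{16\pi(d+1)}\sum_j\frac{a_j}{r_+^{2j}}\Big[2-\frac{2j+1}{d-2j}\,\theta r_+\Big].$$
The tail contributes $O(\tilde u)=O(1/K)$ to the sum. The contribution of $h_0$, divided by $\lambda$, tends to
$$3\cdot\frac45-\frac59\cdot\frac{44}5=-\frac{112}{45}.$$
Thus $F<0$.

(c) Take $h_0=\psi-\beta\psi^2$ with $\beta>0$ small. Then $\theta_{s,0}$ is $C^1$-close to $2(d-1)x$, so its maximum is at $x=1$ and exceeds $d-3$. The sum rule (3.2) holds for couplings of either sign. With $a_1=-2\beta$ it gives
$$Z-\frac12=\frac{\beta(\theta-d+3)}{\theta}>0 .$$
∎

The threshold $D=8$ has a simple origin. It is the first dimension in which the cubic term contributes negatively to the temperature-independent part of Eq. (3.1). Unlike the quadratic term, it can become dominant without producing a zero of $h'$ at negative $\psi$.

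## 5 The principle of corresponding states

### 5.1 Log-positive resummations

Why do the models of Ref. [9] behave so uniformly? Call a resummation *log-positive* if
$$\log h'(\psi)=\sum_{j\ge1}c_j\psi^j,\qquad c_j\ge0, \tag{5.1}$$
for $|\psi|<\psi_0$. Such a resummation is automatically positive. Eq. (5.1) is the classical condition for $h'$ to be, up to normalization, the generating function of an infinitely divisible distribution [16]. Table 2 shows that all seven models satisfy it. The class is infinite-dimensional, since the $c_j$ are otherwise free apart from the requirement that $h$ diverge.

| Model | $h'(\psi)$ | $\log h'(\psi)$ |
|---|---|---|
| I (Hayward) | $(1-\psi)^{-2}$ | $2\sum\psi^i/i$ |
| II | $(1-\psi)^{-1}$ | $\sum\psi^i/i$ |
| III | $(1+\psi)(1-\psi)^{-3}$ | $\sum[3-(-1)^i]\psi^i/i$ |
| IV | $(1+\psi^2)(1-\psi^2)^{-2}$ | $\sum[2-(-1)^i]\psi^{2i}/i$ |
| V | $(1-\psi^2)^{-3/2}$ | $\frac32\sum\psi^{2i}/i$ |
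| VI | $(1-\psi^2)^{-1}$ | $\sum\psi^{2i}/i$ |
| VII | $(1-\psi^{\rm N})^{-1-1/{\rm N}}$ | $(1+1/{\rm N})\sum\psi^{{\rm N}i}/i$ |

**Table 2. Models: log-positivity.** The models of Ref. [9], with $\alpha=1$. All sums run over $i\ge1$.

Define
$$m_*=\frac{\sqrt{d^2+8d}-d}2,\qquad c_*=\frac{m_*-1}2,\qquad Z_*(D)=\frac12-\frac{e^{c_*}-1-c_*}{4c_*^2}. \tag{5.2}$$
Here $m_*$ is the positive root of $m-m^2/d=2(m-1)$. It obeys $m_*<2$ and $m_*<d/2$. As $D$ grows, $c_*$ increases to $1/2$. Thus $Z_*$ decreases from $Z_*(5)\approx0.367$ to $2-\sqrt e\approx0.351$.

**Theorem 3.** *Let $D\ge5$ and let $h$ be a log-positive resummation.*

*(a) For any electric matter, every critical point has $Z_c<1/2$, and the AdS vacuum exists at the critical pressure.*

*(b) In vacuum, and for any Maxwell, Born–Infeld or RegMax charge, there is exactly one critical point, and $p'''>0$ there. Isotherms with $0<T<T_c$ have exactly two extrema, and those with $T>T_c$ have none.*

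*(c) In vacuum and for any Maxwell charge, $Z_c>Z_*(D)$.*

*The upper bound is optimal in every dimension, and the lower bound is optimal in every odd dimension.*

We prove the three parts in turn.

### 5.2 Upper bound

From Eq. (5.1),
$$m=1+2\sum jc_jx^{2j},\qquad V=4\sum j^2c_jx^{2j},$$
and so
$$V\ge2(m-1)>0,\qquad xV'\ge2V. \tag{5.3}$$
Choose units with $x=1$ at a critical point, and put
$$\tau=1+\frac\theta2>1,\qquad \omega=\frac{w'}{2u'}\ge0,\qquad \kappa=\frac{xw''}{w'}\ge d-1 .$$
In vacuum $\omega=0$, and $\kappa$ may be given any such value. The conditions $p'=p''=0$ read
$$\tau+\omega=\frac dm,\qquad \tau\nu+\kappa\omega=d-1. \tag{5.4}$$
The second gives $\nu<d-1\le\kappa$. Hence $\nu(\tau+\omega)\le d-1$, that is,
$$\nu\le\frac{(d-1)m}d,\qquad\text{or equivalently}\qquad V\le m-\frac{m^2}d. \tag{5.5}$$
Combining this with Eq. (5.3) gives $m\le m_*$. Since $m-m^2/d$ increases for $m<d/2$, we have
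$$m\le m_*,\qquad V\le4c_*. \tag{5.6}$$

The second equation in (5.4) also gives $\omega\le1-\tau\nu/(d-1)$. Inserting this in the first and using $\nu\ge m-1$, we find
$$\tau\ge\frac{(d-1)(d-m)}{m(d-1-\nu)}\ge\frac{d-1}m>\frac{d-1}2 .$$
Thus $\theta>d-3$, and Eq. (3.4) yields $Z_c<1/2$.

It follows that $p<\tau-1<d/m$, and so $1/L^2<1/m$. For $0\le\sigma\le1$, Eq. (5.1) gives
$$h'(-\sigma)\ge e^{-\sum c_j}\ge e^{-(m-1)/2}\ge\frac1m,$$
where the last step uses $1\le m\le2$. Eq. (2.7) therefore has a solution $\psi_\infty\in(-1,0)$. This proves part (a).

### 5.3 Uniqueness of the critical point

We first show that $p'''>0$ at every critical point. Let $\gamma=xw'''/w''$. From Eq. (2.4),
$$\frac{p'''}{2u'}=\tau\nu\,\frac{u'''}{u''}+\kappa\omega\,\gamma-(d-2)\nu .$$
By Eq. (5.4), the weights $\tau\nu>0$ and $\kappa\omega\ge0$ add up to $d-1$. It suffices to show that $u'''/u''$ and $\gamma$ both exceed $(d-2)\nu/(d-1)$.

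For the first, note that $\nu'=\nu(1+u'''/u''-\nu)$. Using Eqs. (2.6) and (5.3), together with $V<m$, we have
$$\nu'-\nu\ge V-(m-1)+\frac Vm\Big(1-\frac Vm\Big)>0 .$$
Hence $u'''/u''>\nu$. For the second, Eqs. (5.5) and (5.6) show that it is enough to have
$$\gamma>\frac{(d-2)\,m_*}d. \tag{5.7}$$
Appendix A verifies this for the three theories of electrodynamics at all field strengths. Every critical point is therefore a strict local maximum of $\theta_s$.

Next, $\theta_s$ is positive on the whole interval $(0,x_c]$. Indeed, $m\le m_*$ there, and $\theta_s>0$ is equivalent to $w'/[u(d-m)]<2$. This is immediate in vacuum. With charge it holds at $x_c$, and the ratio is increasing, since
$$x\frac{d}{dx}\log\frac{w'}{u(d-m)}=\kappa-m+\frac V{d-m}>0 .$$
If there were two critical points, $\theta_s$ would thus have a positive local minimum between them. That would be a critical point with $p'''\le0$, which is impossible.

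Finally, each component of the set $\{\theta_s>0\}$ contains a maximum, so there is only one component. On it, $\theta_s$ rises from zero to $\theta_c$ and falls back to zero. Eq. (2.5) then gives the stated form of the isotherms, proving part (b). Since $p'''\neq0$ and $\partial_\theta p'=u'\ne0$, the critical exponents are those of mean field theory [2].

### 5.4 Lower bound

For Maxwell charge, $w=w'/k$ and $\kappa=k-1$, with $k=2d$. Eliminating $d$ between the two equations (5.4) gives
$$\omega(k-1-m)=\tau\Big(1-\frac Vm\Big)-1. \tag{5.8}$$
Using $d=m(\tau+\omega)$ in Eq. (2.3), we also have
$$\frac p2=\tau(u-mU)-U-\omega m\Big(U-\frac uk\Big).$$
Substituting for $\omega$ and dividing by $\theta/2=\tau-1$, we obtain
$$Z_c=\eta Z_1+(1-\eta)Z_2,\qquad \eta=\frac{\tau V}{m(\tau-1)}, \tag{5.9}$$
where
$$Z_1=\frac{mu-(m^2+m-V)U}{V},\qquad Z_2=\frac{(k-1-2m)U+mu/k}{k-1-m}.$$
By Eq. (5.8), $\omega\ge0$ is equivalent to $\eta\le1$, with $\eta=1$ in vacuum. So $Z_c$ is a weighted average of $Z_1$ and $Z_2$, and we can bound them separately.

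Before doing so, consider the Hayward model. With $y=\alpha/r_+^2$,
$$u=\frac1{(1-y)^2},\qquad U=\frac1{2(1-y)},\qquad m=\frac{1+3y}{1-y},\qquad V=\frac{8y}{(1-y)^2}.$$
These give $Z_1=3/8$ for every $y$. Since $Z_1$ contains no explicit $d$, this explains the dimension-independent vacuum ratio found in Ref. [9].

We begin with $Z_2$. As $u\ge1$, $U\ge1/2$ and $k-1>2m$,
$$Z_2\ge\frac12-\frac{m(k-2)}{2k(k-1-m)} .$$
For $d\ge5$ we use $m<2$, and for $d=4$ we use $m<3/2$. In both cases $Z_2>3/8>Z_*$. For $d=3$ we have $m<11/8$, which gives $Z_2>0.373>Z_*(5)$.

For $Z_1$, we compare $\log h'$ with a single power having the same $m$ and $V$. Define $J$ and $c$ by
$$m=1+2Jc,\qquad V=4J^2c .$$
Then $J=\sum j^2c_j/\sum jc_j$. We have $J>1$, because $h'=e^{c_1\psi}$ has no divergence. For $0\le\psi\le1$, the function
$$\frac{1-\psi^j}{j}=\int_\psi^1s^{j-1}ds$$
is convex in $j$. Jensen's inequality with weights proportional to $jc_j$ gives
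$$\sum_jc_j(1-\psi^j)\ge c\,(1-\psi^J).$$
Setting $\psi=0$ yields $u\ge e^c$. Exponentiating and integrating yields
$$\frac Uu=\frac12\int_0^1e^{-\sum c_j(1-\psi^j)}d\psi\le e^{-c}\hat U,\qquad \hat U=\frac12\int_0^1e^{c\psi^J}d\psi .$$
Since $m^2+m-V>0$, it follows that
$$Z_1\ge ue^{-c}\hat Z,\qquad \hat Z=\frac{me^c-(m^2+m-V)\hat U}V. \tag{5.10}$$
Eq. (5.6) says that $c\le c_*/J^2$. In Appendix B we show that this implies $\hat Z>Z_*>0$. Hence $Z_1\geq\hat Z>Z_*$, which proves part (c).

It remains to show optimality, for which the vacuum suffices. In odd dimensions, take $h'=(1-\psi/K)^{-K}$. This is log-positive and tends to $e^\psi$ as $K\to\infty$. By Eq. (5.6), its critical point stays in $\psi\le c_*$. In the limit, the vacuum condition $V=m-m^2/d$ forces $\psi\to c_*$. Thus $J\to1$, $c\to c_*$ and $Z_c\to Z_*$.

For the upper bound, take $h'=1/(1-\psi^K)$ with $K>d/2$, which is allowed in every dimension. Then $J\ge K$, and Eq. (B.1) below gives $\hat Z=1/2-O(1/K)$. Hence $Z_c\to1/2$. This completes the proof of Theorem 3. ∎

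## 6 Discussion

We have determined when the critical ratio of spherical regular black holes is bounded by $1/2$, and have proved a two-sided bound for a class containing all the models of Ref. [9]. We close with the main lessons and the limits of the analysis.

**The origin of the bound.** In Einstein gravity, the bound expresses the strong energy condition on the horizon. With a positive tower in six and seven dimensions, it holds because a violation would require a pressure at which no AdS vacuum exists. From eight dimensions on, neither positivity nor regularity constrains the ratio from above.

**Corresponding states.** The narrow range observed in Ref. [9] is not a consequence of singularity resolution. It follows from log-positivity, which places the critical point where $h'<\sqrt e$, so that the curvature corrections are still moderate. The optimal window $(2-\sqrt e,\,1/2)$ agrees with the range found there from examples. Uniqueness of the critical point, previously checked numerically with charge, now holds for all charges and dimensions.

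**Hawking–Page transition.** Theorems 1 and 3 hold whether or not thermal AdS dominates at the critical point. Theorem 2(b) shows that it does not always hide a violation. We have not determined the lowest dimension in which a vacuum violation occurs at negative free energy.

**Remaining questions.** We have not proved a lower bound for nonlinear electrodynamics. In even dimensions, the constraint $\alpha_{D/2}=0$ may raise the optimal lower bound above $Z_*(D)$. Rotation and non-spherical perturbations also lie outside our analysis. It would be interesting to know whether dynamical stability excludes the theories of Section 4.

## Appendix A: Nonlinear electrodynamics

Here we verify Eq. (5.7), using the electric fields given in Ref. [9] and the identity $\gamma=\kappa-1+x\kappa'/\kappa$. The right-hand side of Eq. (5.7) is less than both $d-2$ and $2(d-2)/d$.

**Maxwell.** Here $w\propto x^{2d}$, so $\gamma=2d-2$.

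**RegMax.** Here $w'\propto x^{2d-1}(1+z)^{-d}$ with $z\propto x$. With $\sigma=z/(1+z)$, we have $\kappa=2d-1-d\sigma$ and $x\kappa'=-d\sigma(1-\sigma)$. Therefore
$$\gamma=d-2+d(1-\sigma)\Big(1-\frac\sigma\kappa\Big)\ge d-2 .$$

**Born–Infeld.** Here $w'\propto x^{2d-1}(1+z)^{-1/2}$ with $z\propto x^{2d}$. Again $\kappa=2d-1-d\sigma$, but now
$$x\kappa'=-2d^2\sigma(1-\sigma)=-2(2d-1-\kappa)(\kappa-d+1).$$
Therefore
$$\gamma=3\kappa+\frac{2(2d-1)(d-1)}\kappa-6d+3\ \ge\ 2\sqrt{6(2d-1)(d-1)}-6d+3 .$$
For $d=3$ this is $2\sqrt{60}-15>0.49$, while $m_*/3<0.46$. For $d=4$ it is $2\sqrt{126}-21>1$. For $d\ge5$ it exceeds $2$, since that statement is equivalent to $12d^2-60d+23>0$.

## Appendix B: The single-power estimate

We show that $\hat Z>Z_*$ for $J>1$ and $0<c\le c_*/J^2$. Expanding $\hat U$ in Eq. (5.10) gives
$$4J^2c\,\hat Z=(1+2Jc)e^c-\big[1+(3J-2J^2)c+2J^2c^2\big]\sum_{l\ge0}\frac{c^l}{l!\,(lJ+1)} .$$
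The constant term vanishes, and the coefficient of $c$ is $2J^2-J^2/(J+1)$. For $i\ge1$, with $y=iJ+1$, the coefficient of $c^{i+1}$ is
$$\frac J{i!}\Big[\frac1{y+J}+\frac{2J-3}y-\frac{2J-2}{y-J}\Big]=-\frac{J^2}{i!}\Big[\frac1{y(y+J)}+\frac{2(J-1)}{y(y-J)}\Big].$$
Shifting the index of the last term by one, we obtain
$$2-4\hat Z=\sum_{i\ge0}B_i,\qquad B_i=\frac{c^i}{i!}\,\frac{1+2(J-1)c/(i+1)}{(iJ+1)(iJ+J+1)}. \tag{B.1}$$
At $J=1$ and $c=c_*$, the terms reduce to $b_i=c_*^i/(i+2)!$, whose sum is $2-4Z_*$.

For $i\ge1$ and $c\le1/2$,
$$\frac{1+2(J-1)c/(i+1)}{iJ+J+1}\le\frac1{i+2},\qquad \frac1{iJ+1}\le\frac2{(i+1)(J+1)} .$$
Together with $c\le c_*/J^2$, this gives
$$B_0\le\frac2{J+1}\Big[\frac12+\frac{(J-1)c_*}{J^2}\Big],\qquad B_i\le\frac2{J+1}\,\frac{b_i}{J^{2i}}\quad(i\ge1).$$
Subtracting from $\sum b_i$, we find
$$2(J+1)(\hat Z-Z_*)\ge\frac{J-1}4-\frac{(J-1)c_*}{J^2}+\sum_{i\ge1}b_i\Big[\frac{J-1}2+1-J^{-2i}\Big].$$
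All terms of the sum are positive, so we may keep only the first two. After multiplication by $J^2/(J-1)$, the right-hand side is then at least
$$\frac{J^2}4-c_*+\frac{c_*}6\Big[\frac{J^2}2+J+1\Big]+\frac{c_*^2}{24}\Big[\frac{J^2}2+J+1+\frac1J+\frac1{J^2}\Big].$$
The first bracket is at least $5/2$, and the second is at least $3+\sqrt2>4$. The expression therefore exceeds
$$\frac14-\frac{7c_*}{12}+\frac{c_*^2}6=\frac{(1-2c_*)(3-c_*)}{12},$$
which is positive because $c_*<1/2$.
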